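\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\bbr}{\mathbb R}
\newcommand{\tU}{\tilde U}
\newcommand{\tn}{\tilde n}
\newcommand{\tq}{\tilde q}
\newcommand{\hU}{\hat U}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\ini}{\mathrm{in}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Intersecting viscous shocks]{Existence and stability of intersecting viscous shocks in a multi-dimensional hyperbolic-parabolic chemotaxis system}
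\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study, in two and three dimensions, the hyperbolic-parabolic system obtained from the Keller-Segel model with logarithmic sensitivity and a non-diffusing signal. We construct traveling waves in which viscous shocks with different normals meet, and we prove that they are asymptotically stable in the whole space. The result covers every triple shock with positive densities, with no restriction on strengths or angles; the viscous profile is then explicit. It also covers the regular reflection of a shock of any strength near normal incidence, and the crossing of two weak shocks at any angle. The perturbations are small, but they satisfy no mean-zero condition and no shift is needed. The proof rests on a weighted $\dot H^{-1}$ estimate which uses only the convexity of the potential of the wave, and no preferred direction. For reflections and crossings, we combine it with the scaling vector field and a Hardy type inequality supplied by the shocks themselves.
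\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main theorems}

This paper concerns the system
\begin{equation}\label{nq}
\begin{aligned}
\pa_t n-\na\cdot(nq)&=\Delta n,\\
\pa_t q-\na n&=0,\qquad \curl q=0,\qquad x\in\bbr^d,\quad t>0,
\end{aligned}
\end{equation}
with $d\in\{2,3\}$. It is equivalent to a Keller-Segel model (see Subsection \ref{sec_model}). For $d=1$, Choi, Kang and Vasseur \cite{CKV} proved global well-posedness for large perturbations of a weak viscous shock. In several dimensions, two fronts which are not parallel must intersect. We ask whether the intersection has a viscous profile, and whether that profile is stable.

\subsection{Intersecting shocks of \eqref{nq}}
A \emph{state} is a pair $U_i=(n_i,q_i)\in(0,\infty)\times\bbr^d$. For two states we put
\[
\rho_{ij}:=(n_i-n_j)^2-(n_iq_i-n_jq_j)\cdot(q_i-q_j).
\]
Let $q_i\ne q_j$. The function equal to $U_i$ where $n_it+q_i\cdot x>n_jt+q_j\cdot x$, and to $U_j$ elsewhere, is a weak solution of the inviscid system exactly when $\rho_{ij}=0$. The normal component of $q$ increases across the discontinuity, which is the Lax condition for this system (see \cite{CKV}). We consider two ways in which such shocks can meet.

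\smallskip
\noindent{\bf Junctions.} A \emph{junction} is a family of states $U_0,\dots,U_r$, $2\le r\le d$, such that $q_0,\dots,q_r$ are affinely independent and $\rho_{ij}=0$ for all $i,j$. For $r=2$ it is a triple shock.

\smallskip
\noindent{\bf Crossings.} Let $d=2$. A \emph{crossing} is a family of states $U_0,\dots,U_3$ such that
\begin{equation}\label{crossing}
\begin{gathered}
U_i-U_0=:\zeta_i=(\tau_i,k_i)\quad(i=1,2),\qquad U_3=U_0+(1+\alpha_1)\zeta_1+(1+\alpha_2)\zeta_2,\\
\rho_{01}=\rho_{02}=\rho_{13}=\rho_{23}=0,
\end{gathered}
\end{equation}
where $k_1,k_2$ are linearly independent and $|\alpha_1|+|\alpha_2|<1$. The points $q_0,q_1,q_3,q_2$ are then consecutive vertices of a convex quadrilateral.

\smallskip
In both cases there is $V\in\bbr^d$ such that
\begin{equation}\label{V}
n_i+q_i\cdot V\quad\text{is independent of } i.
\end{equation}
Let $\bar U(x):=U_i$ on the cone where $q_i\cdot x=\max_jq_j\cdot x$. Then $\bar U(x-Vt)$ solves a multi-dimensional Riemann problem. It consists of Lax shocks meeting at a vertex which moves with velocity $V$.

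Junctions exist for any prescribed distinct densities. If $r=d=2$, then for any $v_1,v_2\ne0$ we may take
\begin{equation}\label{triple}
q_i=\frac1{v_1}\Big(n_j+n_l-v_1^2,\ \frac{n_jn_l}{v_2}-v_2\Big),\qquad\{i,j,l\}=\{0,1,2\},\qquad V=(v_1,0).
\end{equation}
Indeed, $q_i-q_j=\frac{n_j-n_i}{v_1}(1,\frac{n_l}{v_2})$ and $n_iq_i-n_jq_j=\frac{n_i-n_j}{v_1}(n_l-v_1^2,-v_2)$. If $r=d=3$, we take four vectors in $\bbr^4$ whose Gram matrix is the positive definite matrix $\big(2n_in_j/(n_i+n_j)\big)$. They satisfy $\rho_{ij}=0$, and so do their projections on the span of their differences.

The basic example of a crossing is the \emph{regular reflection} at the wall $\{x_2=0\}$ of a shock which makes an angle $\omega\in(0,\pi/2)$ with the wall. For $0<n_0<n_1$ and $\mu:=1-n_0/n_1$, it is given by
\begin{equation}\label{reflection}
\begin{gathered}
q_0=0,\qquad n_2=n_1,\qquad q_{1},q_2=\mu\sqrt{n_1}\,(\sin\omega,\pm\cos\omega),\\
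\alpha_1=\alpha_2=\frac{\gamma-1}2,\qquad\gamma:=\frac2{1+\sqrt{1-4\mu\tan^2\omega}},
\end{gathered}
\end{equation}
provided $\mu\tan^2\omega<1/4$ (see Appendix \ref{app_cross}). The value $1/4$ corresponds to detachment.

Given constants $A_i>0$, we define a smooth version of $\bar U$ by
\begin{equation}\label{ansatz}
\tU=(\tn,\tq):=\sum_ip_iU_i,\qquad p_i(x):=\frac{A_ie^{q_i\cdot x}}{\sum_jA_je^{q_j\cdot x}}.
\end{equation}
Far from the vertex, along any one of the shocks, $\tU$ approaches the planar viscous shock which joins the two adjacent states.

\subsection{Viscous profiles and their stability}
Our first theorem has no smallness assumption on the wave.

\begin{theorem}\label{thm_junction}
Let $d\in\{2,3\}$, let $U_0,\dots,U_r$ be any junction, and let $\hU:=\tU$ with all $A_i=1$.

\noindent{\bf (i) Profile :} $\hU(x-Vt)$ is an exact solution of \eqref{nq}.

\noindent{\bf (ii) Stability :} There are $\delta_0,C>0$ with the following property. Let $U^\ini=(n^\ini,q^\ini)$ satisfy $\curl q^\ini=0$, $u^\ini:=U^\ini-\hU\in L^1(\bbr^d)\cap H^2(\bbr^d)$, and
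\[
\delta:=\|u^\ini\|_{H^2}+\|u^\ini\|_{L^1}^{7/8}\|u^\ini\|_{L^2}^{1/8}\le\delta_0 .
\]
Then \eqref{nq} has a unique global solution $U=(n,q)$ with initial value $U^\ini$ such that $u=(N,Q):=U(t,\cdot+Vt)-\hU$ satisfies $u\in C([0,\infty);H^2)$ and $N\in L^2_{loc}([0,\infty);H^3)$. Moreover, $\inf n>0$, and
\begin{equation}\label{conclusion}
\sup_{t\ge0}\|u(t)\|_{H^2}+\Big(\int_0^\infty\|u(t)\|_{H^2}^{8/3}\,dt\Big)^{3/8}\le C\delta,\qquad\lim_{t\to\infty}\|u(t)\|_{H^2}=0 .
\end{equation}
\end{theorem}

For a crossing, \eqref{ansatz} is only an approximate solution, and the profile has to be constructed.

\begin{theorem}\label{thm_crossing}
Let $d=2$. The conclusions {\rm(i)} and {\rm(ii)} below hold in the following two cases.
\begin{itemize}
\item[(a)] \emph{Regular reflection.} For any $L>1$ and $\omega_0\in(0,\pi/2)$ there is $\kappa_1>0$ such that they hold for the crossing \eqref{reflection} whenever
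\[
L^{-1}\le n_0<n_1\le L,\qquad0<\omega\le\omega_0,\qquad\mu\tan^2\omega\le\kappa_1 .
\]
\item[(b)] \emph{Weak shocks.} Let $U_0$ be any state and let $e_1,e_2\in\bbr^2$ be linearly independent, with $|e_1|=1$. For every sufficiently small $\eps>0$ there is a crossing with $q_i=q_0+\eps e_i$ and $n_i>n_0$ for $i=1,2$, for which they hold.
\end{itemize}

\noindent{\bf (i) Profile :} With $A_0=A_1=A_2=1$ and a suitable $A_3>0$, the system \eqref{nq} has a classical solution $\hU(x-Vt)$, $\hU=(\hat n,\hat q)$, such that $\hU-\tU\in H^4(\bbr^2)$ and $\inf\hat n>0$. In case {\rm(a)} it is symmetric about the wall, so that $\pa_{x_2}\hat n=0$ and $\hat q\cdot(0,1)=0$ there.

\noindent{\bf (ii) Stability :} The statement of Theorem \ref{thm_junction} {\rm(ii)} holds for $\hU$.
\end{theorem}

Both theorems are proved in Section \ref{sec_proof}.

\begin{remark}
The function $\hU((x-Vt)/\nu)$ solves the system with viscosity $\nu\Delta n$, and it tends boundedly and a.e.\ to the Riemann solution as $\nu\to0$. By \eqref{conclusion}, each perturbed solution satisfies $U(t,ty)\to\bar U(y-V)$ for a.e.\ $y$ as $t\to\infty$.
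\end{remark}

\begin{remark}
The vertex in Theorem \ref{thm_junction} need not be supersonic. Take $n_2>n_0+n_1$ and $v_2^2=n_0n_1$ in \eqref{triple}. In the frame of the vertex, the steady inviscid equation for the potential of $q$, linearized at $U_2$, is $(n_2-n_0-n_1)\pa_{x_1}^2\psi+n_2\pa_{x_2}^2\psi=0$. It is elliptic, so disturbances in that sector can travel back to the vertex.
\end{remark}

\begin{remark}
The perturbation need not be symmetric. Its mass can be arbitrarily large if it is sufficiently spread out, since $\|u^\ini\|_{L^1}$ enters $\delta$ only through a product. On the other hand, unlike \cite{CKV}, we need it to be small in a Sobolev norm. We do not treat vacuum states, nor reflections with $\kappa_1<\mu\tan^2\omega<1/4$.
\end{remark}

In one dimension, the viscous shocks of \eqref{nq} were found in \cite{WH}. Their stability under small mean-zero perturbations was proved in \cite{LW}, and in \cite{JLW} for a vacuum end state. Large perturbations of weak shocks are the subject of \cite{CKKV,CKV}. In higher dimensions, constant states were studied in \cite{LLZ}, and planar waves on a thin cylinder in \cite{CCKL,CC}.

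For general systems, the multi-dimensional long-time theory also concerns planar shocks. It treats strong shocks under spectral hypotheses (see \cite{Zu}), and weak shocks by energy methods, as in \cite{WW} and in the recent work of Huang and Xu \cite{HX}, which uses a negative norm in $\bbr^3$. Interactions of viscous shocks have been analyzed in one dimension; see \cite{BCS,LWW} and their references. Non-planar scalar shocks are considered in \cite{Se2}. Shock reflection has a large inviscid theory \cite{CF,Se1}. In gas dynamics a pure triple shock is impossible \cite{HM,Se1}, in contrast with \eqref{triple}. We know of no earlier proof of asymptotic stability for obliquely intersecting viscous shocks of a system which does not reduce to a scalar parabolic equation.

\subsection{Ideas of Proof}
Write $(n,q)=(\pa_t\phi,\na\phi)$. The equation for $e^\phi$ is quadratic and homogeneous, so a sum of exponentials solves it when every pair of exponents satisfies the Rankine-Hugoniot condition. This gives \eqref{ansatz}. The same formula is familiar from the Burgers equation and from the resonant solitons of Miles \cite{Mi}. One-dimensional solutions of a related form appear in \cite{LS}.

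The classical anti-derivative method \cite{Go,MN,LW} integrates along the normal of the shock and uses the monotonicity of the profile. Our waves have several normals. We write instead the perturbation as
\[
N=\na\cdot(\tn\xi),\qquad Q=\na\psi,
\]
with $\xi$ a gradient. For the equation linearized at a junction, we find
\begin{equation}\label{idea}
\frac12\frac d{dt}\int\big(\tn|\xi|^2+\psi^2\big)+\int\tn\big(|\na\xi|^2+\xi\cdot(\na\tq)\xi\big)=0 .
\end{equation}
The terms in $\xi$ are those of the Eulerian proof of Wasserstein contraction \cite{OW}, and the coupling with $\psi$ cancels. The matrix $\na\tq$ is a covariance matrix, hence nonnegative, whatever the strengths and angles are. A cross term in the spirit of \cite{SK} then gives dissipation for $Q$.

For a crossing, $\tU$ leaves a residual near the vertex. We remove its mass by choosing $A_3$, and we control the remainder with a weight $a$ which is monotone in a timelike direction (compare the weights in \cite{Go,CKKV}). The main difficulty is the quadratic term $\int NQ\cdot\xi$. In the plane, $\|\na\xi\|_{L^2}$ fails by a logarithm to bound $\xi$, and a steady correction has no time decay to make up for it. Two facts remove the logarithm. First, the last term of \eqref{idea} controls two independent components of $\xi$ along two of the shocks, which yields a Hardy inequality. Second, the steady problem can be differentiated along $x\cdot\na$, as in the vector field method \cite{Kl}, after a change of unknown.

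Finally, a perturbation with nonzero mass is not in $\dot H^{-1}(\bbr^2)$. We apply the energy estimate to each dyadic piece of the data and to its time derivative. The gain at low frequencies is enough to sum the pieces.

\subsection{The underlying chemotaxis model}\label{sec_model}
Let cells of density $n$ consume a signal $c>0$ and move up the gradient of $\log c$:
\[
\pa_tn=\Delta n-\na\cdot(n\na\log c),\qquad\pa_tc=-cn .
\]
This is a model of Keller-Segel type \cite{KS}, used also for the onset of angiogenesis (see \cite{CKV,CCKL}). The substitution $q=-\na\log c$ gives \eqref{nq} and explains the constraint $\curl q=0$. For the wave of Theorem \ref{thm_junction}, the signal is $c=\big(\sum_ie^{n_it+q_i\cdot x}\big)^{-1}$.

\section{Preliminaries}\label{sec_pre}
From now on we work in the frame of the vertex. We write $\|\cdot\|$ for the norm of $L^2(\bbr^d)$, and
\[
T:=-V\cdot\na,\qquad S:=x\cdot\na .
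\]
In this frame, $\pa_t$ in \eqref{nq} is replaced by $\pa_t+T$.

\subsection{Properties of the ansatz}
Let $A_i\in[1/2,2]$, and set
\[
\Sigma:=\na\tq,\qquad R:=T\tn-\na\cdot(\na\tn+\tn\tq),\qquad\Gamma:=x\cdot\tq-\log\sum_jA_je^{q_j\cdot x}.
\]

\begin{lemma}\label{lem_ansatz}
We have $\curl\tq=0$, $T\tq=\na\tn$, and
\begin{equation}\label{cov}
\Sigma=\sum_{i<j}p_ip_j(q_i-q_j)\otimes(q_i-q_j),\qquad R=\sum_{i<j}p_ip_j\rho_{ij},\qquad S\tU=(T\Gamma,\na\Gamma).
\end{equation}
The functions $\tU,\Gamma$ and all their derivatives are bounded, and
\begin{equation}\label{CS}
|\xi\cdot\na\tn|+|\Sigma\xi|+|\xi\cdot\na\Gamma|\le C(\xi\cdot\Sigma\xi)^{1/2}\qquad\text{for all }\xi\in\bbr^d .
\end{equation}
These bounds depend on the states only through an upper bound for $|U_i|$.
\end{lemma}

\begin{proof}
We have $\na p_i=p_i(q_i-\tq)$ and, by \eqref{V}, $Tp_i=p_i(n_i-\tn)$. Let $\Cov(f,g):=\sum_{i<j}p_ip_j(f_i-f_j)(g_i-g_j)$ be the covariance for the probabilities $p_i$. For constants $f_i$ we get
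\[
\na\sum p_if_i=\Cov(f,q),\qquad T\sum p_if_i=\Cov(f,n).
\]
This gives $T\tq=\na\tn$ and the formula for $\Sigma$, which is symmetric. It also gives $\na\tn+\tn\tq=\sum p_in_iq_i$, and hence the formula for $R$. Next, $\na\Gamma=\Sigma x=S\tq$, and $T\Gamma=-V\cdot S\tq=S\tn$ by \eqref{V}.

Since $\Gamma=\sum p_i\log(p_i/A_i)$, the formula for $\na p_i$ shows that $\tU,\Gamma$ and their derivatives are bounded. The number $x\cdot\Sigma x$ is the variance of $\log(p_i/A_i)$, so it is at most $\sum p_i\log^2(p_i/A_i)\le C$. Now \eqref{CS} follows from the Cauchy-Schwarz inequality for $\Cov$.
\end{proof}

\subsection{Admissible crossings}
For a state $U=(n,q)$ and $\zeta=(\tau,k)\in\bbr\times\bbr^2$, let
\[
B_U(\zeta):=\tau^2-\tau\,q\cdot k-n|k|^2 .
\]
This is affine in $U$, and $\rho_{ij}=B_{(U_i+U_j)/2}(U_i-U_j)$. For a crossing we put
\[
\eps:=|k_1|,\qquad\vartheta:=\frac{|k_1\wedge k_2|}{|k_1||k_2|},\qquad\eta:=|\alpha_1|+|\alpha_2|,\qquad\Lambda:=\frac1{\eps^{1/4}\vartheta},\qquad\delta_*:=\frac\eta{\sqrt{\eps\vartheta}} .
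\]
We call the crossing \emph{$(K,\kappa)$-admissible} if, for $i=0,\dots,3$,
\begin{gather}
n_i\ge\frac1K,\quad|U_i|\le K,\quad|k_2|\ge\frac\eps K,\quad|\zeta_1|+|\zeta_2|\le K\eps,\quad|\zeta_1\wedge\zeta_2|\ge\frac{\eps^2}K,\label{C1}\\
\tau_1+\tau_2>0,\qquad B_{U_i}(\zeta_1+\zeta_2)\ge\frac{\eps^2}K,\label{C2}\\
\Lambda\delta_*=\eta\,(\eps\vartheta^2)^{-3/4}\le\kappa .\label{C3}
\end{gather}
We will prove the conclusions of Theorem \ref{thm_crossing} for every such crossing, when $\kappa$ is small in terms of $K$. This suffices by the next lemma, whose proof is in Appendix \ref{app_cross}.

\begin{lemma}\label{lem_families}
In case {\rm(a)} of Theorem \ref{thm_crossing} there is $K=K(L,\omega_0)$, and in case {\rm(b)} there is $K=K(U_0,e_1,e_2)$, with the following property. For each $\kappa>0$, the crossings in question exist and are $(K,\kappa)$-admissible once $\kappa_1$, respectively $\eps$, is small enough.
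\end{lemma}

\noindent\emph{Convention.} Outside Appendix \ref{app_cross}, all crossings are $(K,\kappa)$-admissible, with $\kappa$ small depending only on $K$. Unless stated otherwise, $c,C>0$ depend only on $K$ and on the number of derivatives involved. In particular they do not depend on $V$, which is large when $\vartheta$ is small. Note that $\eps\le C$, $\Lambda\ge c$ and $\eta+\delta_*\le C\kappa$. For a junction, the constants may depend on the states.

For a crossing we use the coordinates $X:=k_1\cdot x$, $Y:=k_2\cdot x$, and we write $\varrho:=|X|+|Y|$.

\begin{lemma}\label{lem_residual}
For a crossing, let $A_0=A_1=A_2=1$. There is $A_3\in[1/2,2]$ such that $\int R=0$ and
\begin{equation}\label{Rbound}
|\pa_{X,Y}^\beta R|\le C\eta\eps^2e^{-\varrho/2}\qquad\text{for every multi-index }\beta .
\end{equation}
\end{lemma}

\begin{proof}
If $U_3$ is replaced by $U_0+\zeta_1+\zeta_2$, then
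\[
\rho_{03}+\rho_{12}=\rho_{01}+\rho_{23}+\rho_{02}+\rho_{13},
\]
because both sides equal $2B_U(\zeta_1)+2B_U(\zeta_2)$ with $U=(U_1+U_2)/2$. The replacement changes each $\rho_{ij}$ by $O(\eta\eps^2)$. So \eqref{crossing} and \eqref{C2} give
\[
|\rho_{03}+\rho_{12}|\le C\eta\eps^2,\qquad c\eps^2\le\rho_{03}\le C\eps^2 .
\]
We have $p_1p_2=e^{X+Y}/w^2$ with $w=1+e^X+e^Y+A_3e^{(1+\alpha_1)X+(1+\alpha_2)Y}$. The ratio of $w$ to $(1+e^X)(1+e^Y)$ lies between $e^{-\eta\varrho}/2$ and $2e^{\eta\varrho}$. Thus
\[
ce^{-(1+2\eta)\varrho}\le p_1p_2\le Ce^{-(1-2\eta)\varrho}.
\]
By \eqref{cov},
\[
R=p_1p_2\big(\rho_{12}+\rho_{03}A_3e^{\alpha_1X+\alpha_2Y}\big)=p_1p_2\Big(\rho_{03}(A_3-1)+O\big(\eta\eps^2(1+\varrho)e^{\eta\varrho}\big)\Big).
\]
Hence $\int R$ changes sign as $A_3$ runs over $[1-C\eta,1+C\eta]$, and we choose a zero. Then \eqref{Rbound} holds for $\beta=0$. It holds for all $\beta$, since the $(X,Y)$-derivatives of $\log(p_1p_2)$ are bounded, and each derivative of $e^{\alpha_1X+\alpha_2Y}$ gives a factor $O(\eta)$.
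\end{proof}

We fix this $A_3$. For a junction we take all $A_i=1$, and $R=0$ by \eqref{cov}.

\subsection{The linearized operator}\label{sec_operator}
For $z=(N,\psi)$ we always write $Q:=\na\psi$ and $u:=(N,Q)$. For an integer $s\ge0$, let
\[
\cH^s:=(\dot H^{-1}\cap H^s)\times H^{s+1},\qquad\cH^\infty:=\bigcap_s\cH^s,
\]
where $\dot H^{-1}$ is the space of divergences of $L^2$ vector fields, with the quotient norm. The linearization at $\tU$ is
\[
\cA z:=\big(-TN+\na\cdot(\na N+\tn Q+N\tq),\ -T\psi+N\big).
\]
For a junction we set $a:=1$ and $m:=0$. For a crossing we set
\[
a:=2-\tanh\big(b(X+Y)\big),\qquad m:=\sqrt\eps\,\sech\big(b(X+Y)\big),
\]
where $b=b(K)\in(0,1/4]$ is fixed in Subsection \ref{sec_base}. Then $1\le a\le3$ and $|\na a|\le Cm$. For a crossing we also have
\begin{equation}\label{mlower}
m^2\ge\eps e^{-\varrho/2}.
\end{equation}

Given $N\in\dot H^{-1}$, let $\xi=\xi[N]$ minimize $\int a\tn|\xi|^2$ under the constraint $\na\cdot(\tn\xi)=N$. It depends linearly on $N$, and $\|\xi\|$ is comparable to $\|N\|_{\dot H^{-1}}$. The field $a\xi$ is orthogonal to all divergence-free $L^2$ fields. Therefore
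\begin{equation}\label{gauge}
\int a\tn\,\xi[\na\cdot G]\cdot\xi[N]=\int aG\cdot\xi[N]\qquad\text{for all }G\in L^2 .
\end{equation}
The relations $\curl(a\xi)=0$ and $\na\cdot(\tn\xi)=N$ give $\|\xi\|_{H^{s+1}}\le C\|z\|_{\cH^s}$. We define the dissipation functionals
\[
\cD_*(z):=\int|\na\xi|^2+\xi\cdot\Sigma\xi+m^2(|\xi|^2+\psi^2),\qquad\cD_s(z):=\cD_*(z)+\|N\|_{H^{s+1}}^2+\|Q\|_{H^s}^2 .
\]

\subsection{Hardy type lemma}
Let $\cX$ be the space of scalar or vector functions on $\bbr^2$ with finite norm
\[
\|v\|_\cX:=\|v\|_{H^4}+\|Sv\| .
\]

\begin{lemma}\label{lem_hardy}
For a crossing, all $z\in\cH^0$ and $v\in\cX$ satisfy
\[
\big\||\xi|\,|v|\big\|\le C\Lambda\,\cD_*(z)^{1/2}\|v\|_\cX .
\]
\end{lemma}

\begin{proof}
Let $f:=\xi\cdot k_1/|k_1|$ and $\ell:=1/|k_1|$. Choose orthonormal coordinates with the first axis orthogonal to $k_1$, and orient both axes so that the components of $k_2$ are nonpositive. On the half-strip $\Omega:=(0,\infty)\times(0,\ell)$ we have $|X|\le1$ and $Y\le0$, hence $p_0p_1\ge c$. By \eqref{cov},
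\[
[f]^2:=\|\na f\|^2+\ell^{-2}\|f\|_{L^2(\Omega)}^2\le C\cD_*(z).
\]
The disc $\{|x|<2\ell\}$ contains $(0,\ell)^2$. The Sobolev-Poincar\'e inequality and scaling give $\|f\|_{L^8(|x|<2\ell)}\le C\ell^{1/4}[f]$. Hence
\[
\|fv\|_{L^2(|x|<2\ell)}\le C\ell^{1/4}[f]\,\|v\|_{L^{8/3}} .
\]
For $r\ge2\ell$, the circle $\{|x|=r\}$ meets $\Omega$ in an arc of length at least $\ell$. So, for a.e.\ such $r$,
\[
\sup_{|x|=r}f^2\le\frac2\ell\int_{\Omega\cap\{|x|=r\}}f^2+4\pi r\int_{|x|=r}|\na f|^2,\qquad\text{and thus}\qquad\int_{2\ell}^\infty\sup_{|x|=r}f^2\,\frac{dr}r\le C[f]^2 .
\]
On the other hand,
\[
r\int_{|x|=r}|v|^2=\int_{|x|<r}\na\cdot(x|v|^2)\le2\|v\|^2+2\|v\|\|Sv\| .
\]
Together these bounds give $\|fv\|\le C\eps^{-1/4}\cD_*^{1/2}\|v\|_\cX$. The same holds for $f':=\xi\cdot k_2/|k_2|$, and $|\xi|\le\vartheta^{-1}(|f|+|f'|)$.
\end{proof}

\section{Proof of Theorems \ref{thm_junction} and \ref{thm_crossing}}\label{sec_proof}

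\subsection{Local existence in $H^2$}
If $\hU$ is a steady solution in the frame of the vertex, a perturbation $u=(N,Q)$ solves
\begin{equation}\label{pert}
(\pa_t+T)N=\Delta N+\na\cdot(\hat nQ+N\hat q+F),\qquad(\pa_t+T)Q=\na N,
\end{equation}
with $F=NQ$. By an $H^s$ solution we mean a solution with $u\in C_tH^s$ and $N\in L^2_tH^{s+1}$ on compact time intervals.

\begin{proposition}\label{prop_local}
Let either $s=2$ and $\hU-\tU\in H^4$, or $s\ge0$ and $\hU=\tU$.

{\rm(1)} For $u(0)\in H^s$ and a given $F\in L^2_{loc}([0,\infty);H^s)$, the linear system \eqref{pert} has a unique global $H^s$ solution, which depends continuously on $(u(0),F)$. If $u(0)$ comes from $z(0)\in\cH^s$, then $u$ comes from a function $z\in C([0,\infty);\cH^s)$ with $(\pa_t+T)\psi=N$, which also depends continuously on the data.

{\rm(2)} For $s=2$ and $F=NQ$, there is a unique maximal $H^2$ solution. It is global if $\|u(t)\|_{H^2}$ stays bounded.
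\end{proposition}

The argument is standard and is recalled in Appendix \ref{app_local}.

\subsection{The two main propositions}
The first one says that $\cA$ is dissipative.

\begin{proposition}\label{prop_diss}
Consider a junction or a crossing. For each integer $s\ge0$ there is an inner product $\langle\cdot,\cdot\rangle_s$ on $\cH^s$ such that $\cE_s(z):=\langle z,z\rangle_s$ satisfies $c\|z\|_{\cH^s}^2\le\cE_s(z)\le C\|z\|_{\cH^s}^2$, and, for all $z\in\cH^\infty$, $F\in H^s$ and $g\in H^{s+1}$,
\begin{gather}
\langle\cA z,z\rangle_s\le-c\,\cD_s(z),\label{diss}\\
\Big|\big\langle(\na\cdot F,g),z\big\rangle_s-\int a(F\cdot\xi+g\psi)\Big|\le C\big(\|F\|_{H^s}+\|g\|_{H^{s+1}}\big)\cD_s(z)^{1/2}.\label{force}
\end{gather}
\end{proposition}

The second one provides the profile of a crossing.

\begin{proposition}\label{prop_profile}
For a crossing there is $u_*=(N_*,Q_*)$, with $\|u_*\|_\cX\le C\delta_*$, such that $\hU:=\tU+u_*$ satisfies
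\[
T\hat n=\na\cdot(\na\hat n+\hat n\hat q),\qquad T\hat q=\na\hat n,\qquad\curl\hat q=0 .
\]
For the reflection \eqref{reflection}, $\hU$ is symmetric about $\{x_2=0\}$.
\end{proposition}

They are proved in Sections \ref{sec_diss} and \ref{sec_profile}. We first deduce the theorems from them.

\subsection{Proof of the theorems}
Part (i) of Theorem \ref{thm_junction} follows from Lemma \ref{lem_ansatz}, as $R=0$. Part (i) of Theorem \ref{thm_crossing} follows from Lemma \ref{lem_families} and Proposition \ref{prop_profile}, since $H^4(\bbr^2)\subset C^2$ and $\hat n\ge K^{-1}-C\kappa$. We prove part (ii) of both theorems together, with $u_*:=0$ for a junction.

\smallskip
\noindent{\bf Step 1 (Energy inequality).}
Let $z$ be a solution given by Proposition \ref{prop_local} (1) with $s=2$. It solves
\[
\pa_tz=\cA z+\big(\na\cdot(F+F_*),0\big),\qquad F_*:=N_*Q+NQ_* .
\]
Since $H^2$ is an algebra, Lemma \ref{lem_hardy} and \eqref{C3} give
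\[
\|F_*\|_{H^2}\cD_2^{1/2}+\Big|\int aF_*\cdot\xi\Big|\le C\Lambda\delta_*\cD_2\le C\kappa\cD_2
\]
for a crossing, while $F_*=0$ for a junction. For small $\kappa$, Proposition \ref{prop_diss} therefore yields
\begin{equation}\label{energy}
\cE_2(z(t))+c\int_0^t\cD_2(z)\le\cE_2(z(0))+C\int_0^t\Big(\Big|\int aF\cdot\xi\Big|+\|F\|_{H^2}^2\Big).
\end{equation}
To justify the use of Proposition \ref{prop_diss}, we approximate $z(0)$ and $F+F_*$ by smooth data and apply Proposition \ref{prop_local} (1) with $\hU=\tU$. In the rest of this section, the constants may also depend on $\hU$ and $V$.

\smallskip
\noindent{\bf Step 2 (The linear evolution).}
Let $u^L$ solve \eqref{pert} with $F=0$ and initial value $u^\ini$, and put $h(t):=\|u^L(t)\|_{H^2}$. We claim that
\begin{equation}\label{hbound}
\|h\|_{L^\infty(0,\infty)}+\|h\|_{L^{8/3}(0,\infty)}\le C\delta .
\end{equation}
Write $u^L=\sum_{j\ge0}u^j$, where $u^0(0)$ is the part of $u^\ini$ with frequencies of size larger than $1$, and $u^j(0)$, $j\ge1$, is the part with frequencies of size in $(2^{-j},2^{1-j}]$. As $\curl Q^\ini=0$, each $u^j$ comes from some $z^j\in C([0,\infty);\cH^2)$.

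We have $\|z^0(0)\|_{\cH^2}\le C\delta$. By \eqref{energy}, $u^0$ is bounded by $C\delta$ in $L^2_tH^2\cap L^\infty_tH^2$. For $j\ge1$,
\[
d_j:=\|u^j(0)\|\le C\min\big\{\|u^\ini\|,\ 2^{-j}\|u^\ini\|_{L^1}\big\},\qquad\|z^j(0)\|_{\cH^2}\le C2^jd_j .
\]
With $(N,Q)=u^j(0)$, the equation prescribes the initial time derivative
\[
y^j(0):=\big(\na\cdot(NV+\na N+\hat nQ+N\hat q),\ V\cdot Q+N\big),\qquad\|y^j(0)\|_{\cH^2}\le Cd_j .
\]
Let $y^j$ be the solution with this initial value. The coefficients do not depend on time, so $z^j(t)=z^j(0)+\int_0^ty^j$ by uniqueness. Applying \eqref{energy} to $z^j$ and to $y^j$, we get
\[
\|u^j\|_{L^2(0,\infty;H^2)}\le C2^jd_j,\qquad\|\pa_tu^j\|_{L^2(0,\infty;H^2)}\le Cd_j .
\]
Hence $\|u^j\|_{L^\infty_tH^2}\le C2^{j/2}d_j$ and, by interpolation, $\|u^j\|_{L^{8/3}_tH^2}\le C2^{7j/8}d_j$. Since $\sum_j2^{7j/8}d_j\le C\|u^\ini\|_{L^1}^{7/8}\|u^\ini\|^{1/8}$, we obtain \eqref{hbound}.

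\smallskip
\noindent{\bf Step 3 (The nonlinear remainder).}
Let $u$ be the maximal solution of the nonlinear problem. Then $v:=u-u^L$ solves \eqref{pert} with zero initial value and with $F$ equal to the product of the two components of $u$. So $v$ comes from some $z$ with $z(0)=0$, to which \eqref{energy} applies. Put $E:=\cE_2(z)$ and $D:=\cD_2(z)$, so that $\|v\|_{H^2}^2\le C\min\{E,D\}$.

For $p=2d/(d-1)$ we have $\|\xi\|_{L^p}\le C\|\xi\|^{1/2}\|\na\xi\|^{1/2}$ and $\|F\|_{L^{p'}}\le C\|u\|_{H^2}^2$. Thus
\[
\Big|\int aF\cdot\xi\Big|\le CE^{1/4}D^{1/4}h^2+CE^{1/2}D,\qquad\|F\|_{H^2}^2\le C(h^4+ED).
\]
By Young's inequality, as long as $E$ stays below a small fixed constant,
\[
E(t)+c\int_0^tD\le C\int_0^t\big(E^{1/3}h^{8/3}+h^4\big)\le C\delta^{8/3}\sup_{[0,t]}E^{1/3}+C\delta^4 .
\]
This implies $E(t)+\int_0^tD\le C\delta^4$. For small $\delta_0$, the continuity of $E$ shows that this bound holds on the whole maximal interval. Hence the solution is global. Together with \eqref{hbound}, we get the first estimate of \eqref{conclusion}, and $\inf n>0$ by Sobolev embedding.

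\smallskip
\noindent{\bf Step 4 (Convergence).}
Let $W:=\hat nQ+N\hat q+NQ$. By \eqref{pert} and the bound on $u$,
\[
\frac12\frac d{dt}\|u\|_{H^2}^2=-\|\na N\|_{H^2}^2+(\na N,Q-W)_{H^2}\le C\|u\|_{H^2}^2 .
\]
Therefore $\|u(t)\|_{H^2}^{8/3}\le C\int_{t-1}^t\|u\|_{H^2}^{8/3}$ for $t\ge1$, and the right-hand side tends to zero. \qed

\section{Proof of Proposition \ref{prop_diss}}\label{sec_diss}
Fix $z\in\cH^\infty$. For a quadratic form $I$, we denote by $\dot I$ its derivative at $z$ in the direction $\cA z$.

\subsection{The weighted $\dot H^{-1}$ estimate}\label{sec_base}
Let $\cE_*:=\int a(\tn|\xi|^2+\psi^2)$. We will show that
\begin{equation}\label{base}
\dot\cE_*\le-c\big(\cD_*+\|N\|^2\big).
\end{equation}
Put $M:=\tn\xi$, so that $\na\cdot M=N$. In this paragraph, subscripts denote Cartesian components and are summed. Since
\[
\pa_i\pa_l(\tq_lM_i)=\pa_i\pa_l(\tq_iM_l)=\na\cdot(\Sigma M+N\tq),
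\]
the first component of $\cA z$ equals $\na\cdot G$, where
\[
G:=-TM+\Delta M+\pa_l(\tq_lM)-\Sigma M+\tn\na\psi .
\]
By \eqref{gauge},
\[
\tfrac12\dot\cE_*=\int a\big(G\cdot\xi+\psi(N-T\psi)\big).
\]
With $\jmath:=\na\tn+\tn\tq$, we have $\Delta M+\pa_l(\tq_lM)=\pa_l(\tn\pa_l\xi+\jmath_l\xi)$. Setting $e:=\tn|\xi|^2/2$, we find
\begin{align*}
\xi\cdot TM&=Te+\tfrac12(T\tn)|\xi|^2,\\
\xi\cdot\pa_l(\tn\pa_l\xi+\jmath_l\xi)&=\Delta e+\na\cdot(e\tq)-\tn|\na\xi|^2+\tfrac12(\na\cdot\jmath)|\xi|^2,\\
M\cdot\na\psi+\psi N&=\na\cdot(\psi M).
\end{align*}
Recall that $R=T\tn-\na\cdot\jmath$. After integration by parts,
\begin{equation}\label{identity}
\tfrac12\dot\cE_*=-\int a\tn\big(|\na\xi|^2+\xi\cdot\Sigma\xi\big)-\frac12\int aR|\xi|^2+\int\mathcal W,
\end{equation}
where
\[
\mathcal W:=(Ta)\big(e+\tfrac12\psi^2\big)+e\Delta a-\na a\cdot(e\tq+\psi M).
\]
For a junction, $R=\mathcal W=0$, and \eqref{identity} is \eqref{idea}.

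For a crossing, let $(\tau,k):=\zeta_1+\zeta_2$. The weight $a$ is a function of $k\cdot x=X+Y$, and $T(k\cdot x)=\tau$ by \eqref{V}. Thus
\[
2\mathcal W=a'\Big[(\tau-\tq\cdot k)\tn|\xi|^2+\tau\psi^2-2\tn\psi\,k\cdot\xi\Big]+a''|k|^2\tn|\xi|^2 .
\]
Since $\tU$ is a convex combination of the $U_i$, \eqref{C2} gives $B_{\tU}(\tau,k)\ge\eps^2/K$. Together with $\tau>0$ and $|(\tau,k)|\le K\eps$, this implies $c\eps\le\tau\le C\eps$. So the bracket is at least
\[
\tau\Big(\psi-\frac{\tn\,k\cdot\xi}\tau\Big)^2+\frac{\tn}\tau B_{\tU}(\tau,k)|\xi|^2\ge c\eps\big(|\xi|^2+\psi^2\big).
\]
We have $a'=-bm^2/\eps$ and $|a''|\le2b|a'|$. Fixing $b=b(K)$ small, we get $\mathcal W\le-cm^2(|\xi|^2+\psi^2)$. By \eqref{Rbound} and \eqref{mlower}, $|R|\le C\eta m^2$, so the term with $R$ is absorbed when $\kappa$ is small.

In both cases $\dot\cE_*\le-c\cD_*$. Finally, $N=\tn\na\cdot\xi+\xi\cdot\na\tn$, so $\|N\|^2\le C\cD_*$ by \eqref{CS}. This proves \eqref{base}.

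\subsection{Dissipation of $Q$ and of higher derivatives}
For $0\le l\le s$, let
\[
I_l:=\sum_{|\beta|=l}\Big(\frac12\|\pa^\beta Q\|^2+\int\pa^\beta\psi\,\pa^\beta N\Big),\qquad J_l:=\frac12\sum_{|\beta|=l}\|\pa^\beta N\|^2 .
\]
These forms are translation invariant, so $T$ does not contribute to $\dot I_l$ or $\dot J_l$. In $\dot I_l$ the two terms $\pm\int\pa^\beta Q\cdot\na\pa^\beta N$ cancel. With $W:=\tn Q+N\tq$, we obtain
\begin{align*}
\dot I_l&=\sum_{|\beta|=l}\Big(\|\pa^\beta N\|^2-\int\pa^\beta Q\cdot\pa^\beta W\Big)\le-c\|\na^lQ\|^2+C\|N\|_{H^l}^2+C\sum_{i<l}\|\na^iQ\|^2,\\
\dot J_l&=-\sum_{|\beta|=l}\int\na\pa^\beta N\cdot\big(\na\pa^\beta N+\pa^\beta W\big)\le-c\|\na^{l+1}N\|^2+C\|u\|_{H^l}^2 .
\end{align*}
One integration by parts also gives
\[
I_0\ge\tfrac14\|Q\|^2-C\cE_*,\qquad I_l\ge c\|\na^lQ\|^2-CJ_{l-1}\quad(l\ge1).
\]

\subsection{Conclusion}
Consider the list $\cE_*,I_0,J_0,\dots,I_s,J_s$. Each positive term in the above bounds for $\dot I_l$ and $\dot J_l$ is dissipated by earlier members of the list. Each negative term in the lower bounds for $I_l$ is a multiple of an earlier member. So we can choose $1\gg\theta_0\gg\theta_1\gg\dots\gg\theta_{2s+1}>0$ such that
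\[
\cE_s:=\cE_*+\sum_{l=0}^s\big(\theta_{2l}I_l+\theta_{2l+1}J_l\big)
\]
is comparable to $\|z\|_{\cH^s}^2$ and $\dot\cE_s\le-c\cD_s$. This is \eqref{diss} for the associated inner product. The restriction on $\kappa$ came only from \eqref{base}, so it does not depend on $s$.

It remains to differentiate $\cE_s$ in the direction $(\na\cdot F,g)$. By \eqref{gauge}, $\cE_*$ contributes $2\int a(F\cdot\xi+g\psi)$. The forms $I_l$ and $J_l$ contribute sums of
\[
\int\pa^\beta Q\cdot\pa^\beta(\na g-F)+\int\pa^\beta g\,\pa^\beta N\qquad\text{and}\qquad-\int\na\pa^\beta N\cdot\pa^\beta F,\qquad|\beta|\le s .
\]
These are bounded by the right-hand side of \eqref{force}. \qed

\section{Proof of Proposition \ref{prop_profile}}\label{sec_profile}
We solve the steady problem with an artificial damping $\lambda>0$, with estimates independent of $\lambda$. Source terms are measured by
\[
\cN_s(F,g):=\|F\|_{H^s}+\|g\|_{H^{s+1}}+\sup\Big\{\Big|\int a(F\cdot\xi+g\psi)\Big|\ :\ z\in\cH^\infty,\ \cD_0(z)\le1\Big\}
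\]
and by $\cN(F,g):=\cN_4(F,g)+\cN_0(SF,Sg)$. We call a function $f$ \emph{regular} if $f$ and $Sf$ belong to every $H^s$. Products of regular functions are regular.

\subsection{The linear steady problem}
By Propositions \ref{prop_local} and \ref{prop_diss}, the solution operator $e^{t\cA}$ is a contraction for each $\cE_s$. Hence, for $f\in\cH^\infty$, the function $z=\int_0^\infty e^{-\lambda t}e^{t\cA}f\,dt$ belongs to $\cH^\infty$ and solves $(\lambda-\cA)z=f$. By \eqref{diss}, it is the only solution in $\cH^\infty$.

\begin{lemma}\label{lem_steady}
Let $F,g$ be regular, and let $z\in\cH^\infty$ solve $(\lambda-\cA)z=(\na\cdot F,g)$. Then $u=(N,\na\psi)$ is regular, and $\|u\|_\cX\le C\cN(F,g)$.
\end{lemma}

\begin{proof}
{\bf Step 1.} We take the inner product with $z$ and use Proposition \ref{prop_diss}:
\begin{equation}\label{steady1}
\lambda\cE_4(z)+\cD_4(z)\le C\cN_4(F,g)^2 .
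\end{equation}

{\bf Step 2.} Write $f_h(x):=f(e^hx)$, and let $z^h:=(N_h,\psi^h)$ with $\psi^h:=e^{-h}\psi_h$, so that $\na\psi^h=Q_h$. Then
\begin{equation}\label{dilated}
\begin{aligned}
(e^h\lambda+T)N_h&=\na\cdot\big(e^{-h}\na N_h+\tn_hQ_h+N_h\tq_h+F_h\big),\\
(e^h\lambda+T)\psi^h&=N_h+g_h .
\end{aligned}
\end{equation}
The functions $F,g$ are regular, and $S\tU$ is bounded with all its derivatives. So $(\lambda-\cA)(z^h-z)/h$ stays bounded in every $\cH^s$ as $h\to0$. For fixed $\lambda$, the same is then true of $(z^h-z)/h$. Hence $z':=(SN,S\psi-\psi)\in\cH^\infty$, and $u$ is regular, since $\na(S\psi-\psi)=SQ$. Differentiating \eqref{dilated} at $h=0$ and using \eqref{cov}, we get
\[
(\lambda-\cA)z'=-\lambda z+\Big(\na\cdot\big(-\na N+(T\Gamma)Q+N\na\Gamma+SF\big),\ Sg\Big).
\]

{\bf Step 3.} The term $(T\Gamma)Q$ would require control of the tangential part of $\xi$ along the shocks, which $\cD_*$ does not give. We remove it by setting
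\[
P:=\na\cdot(\Gamma Q),\qquad z'':=z'-(P,0)\in\cH^\infty .
\]
Since $(\lambda+T)(\Gamma Q)=(T\Gamma)Q+\Gamma\na(N+g)$, we have
\begin{equation}\label{good}
(\lambda-\cA)z''=-\lambda z+\big(\na\cdot(F_1+SF),\ P+Sg\big),
\end{equation}
where
\[
F_1:=\na(P-N)+N\na\Gamma-\Gamma\na(N+g)+P\tq .
\]
We claim that
\begin{equation}\label{F1}
\cN_0(F_1,P)\le C\big(\|u\|_{H^2}+\|g\|_{H^1}\big).
\end{equation}
The bound for $\|F_1\|+\|P\|_{H^1}$ follows from Lemma \ref{lem_ansatz}. Let $(\check\xi,\check\psi)$ correspond to some $\check z\in\cH^\infty$ with $\cD_0(\check z)\le1$. Integration by parts gives
\begin{align*}
\int a(F_1\cdot\check\xi+P\check\psi)={}&\int\big(N-P+\Gamma(N+g)\big)\na\cdot(a\check\xi)+\int a(2N+g)\,\check\xi\cdot\na\Gamma\\
&-\int\Gamma Q\cdot\na\big(a(\tq\cdot\check\xi+\check\psi)\big).
\end{align*}
By \eqref{CS} and $|\na a|\le Cm$, the three factors $\na\cdot(a\check\xi)$, $\check\xi\cdot\na\Gamma$ and $\na\big(a(\tq\cdot\check\xi+\check\psi)\big)$ have $L^2$ norm at most $C$. This proves \eqref{F1}.

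We now take the inner product $\langle\cdot,\cdot\rangle_0$ of \eqref{good} with $z''$, and use $|\langle z,z''\rangle_0|\le\cE_0(z'')+\cE_0(z)$. With \eqref{steady1} and \eqref{F1}, we obtain
\[
\cD_0(z'')\le C\big(\lambda\cE_0(z)+\cN_0(F_1,P)^2+\cN_0(SF,Sg)^2\big)\le C\cN(F,g)^2 .
\]
As $\|Su\|\le\cD_0(z'')^{1/2}+\|P\|$, the lemma follows.
\end{proof}

\subsection{The residual and the quadratic term}
Take $\chi\in C_c^\infty(\bbr)$ with $\int\chi=1$, and define
\[
\bar R(Y):=\int R\,dX,\qquad r_1:=\int_{-\infty}^X\big(R(X',Y)-\chi(X')\bar R(Y)\big)dX',\qquad r_2:=\chi(X)\int_{-\infty}^Y\bar R .
\]
Then $R=\pa_Xr_1+\pa_Yr_2$. Both integrands have zero integral over the line, the second one by Lemma \ref{lem_residual}. So $r_1$ and $r_2$ satisfy \eqref{Rbound}.

By \eqref{C1}, there are $(t_i,y_i)\in\bbr\times\bbr^2$ of length at most $C/\eps$ with $(t_i,y_i)\cdot\zeta_j=\delta_{ij}$ for $i,j=1,2$. Since $TX=\tau_1$ and $TY=\tau_2$, this means that $\pa_X=t_1T+y_1\cdot\na$ and $\pa_Y=t_2T+y_2\cdot\na$. Hence
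\begin{equation}\label{Rdec}
R=-Tg-\na\cdot F_R,\qquad g:=-t_1r_1-t_2r_2,\qquad F_R:=-r_1y_1-r_2y_2 .
\end{equation}
In the case \eqref{reflection}, the reflection in the wall exchanges $X$ and $Y$ and preserves $\tU$, $R$ and $T$. We then replace $g$ and $F_R$ by their averages with their mirror images.

Put $F_0:=F_R+\na g+g\tq$. The functions $F_0$, $g$ and all their $(X,Y)$-derivatives are $O(\eta\eps e^{-\varrho/2})$. We have $S=X\pa_X+Y\pa_Y$, $\na=k_1\pa_X+k_2\pa_Y$, and $dx\le K(\eps^2\vartheta)^{-1}dXdY$. So $F_0,g$ are regular, and the Sobolev norms in $\cN(F_0,g)$ are at most $C\eta\vartheta^{-1/2}$. By \eqref{mlower}, the two suprema are at most
\[
C\|m^{-1}(F_0,g)\|+C\|m^{-1}(SF_0,Sg)\|\le C\eta(\eps\vartheta)^{-1/2}.
\]
Therefore
\begin{equation}\label{source}
\cN(F_0,g)+\|g\|_\cX\le C\delta_* .
\end{equation}

Next, let $f$ be a regular scalar function and $v$ a regular vector field. We claim that
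\begin{equation}\label{bilinear}
\cN(fv,0)\le C\Lambda\|f\|_\cX\|v\|_\cX .
\end{equation}
Indeed, $\|fv\|_{H^4}+\|S(fv)\|\le C\|f\|_\cX\|v\|_\cX$, and
\[
\int\big(|fv|+|S(fv)|\big)|\xi|\le\big(\|f\|+\|Sf\|\big)\big\||\xi||v|\big\|+\|Sv\|\big\||\xi||f|\big\| .
\]
So \eqref{bilinear} follows from Lemma \ref{lem_hardy}.

\subsection{Conclusion}
Starting from $z^{(0)}=0$, define $z^{(j+1)}\in\cH^\infty$ by
\[
(\lambda-\cA)z^{(j+1)}=\Big(\na\cdot\big(F_0+(N^{(j)}+g)Q^{(j)}\big),\ g\Big).
\]
By Lemma \ref{lem_steady}, \eqref{source} and \eqref{bilinear}, every $u^{(j)}$ is regular, and
\[
\|u^{(j+1)}\|_\cX\le C_1\delta_*+C_1\Lambda\big(\|u^{(j)}\|_\cX+\delta_*\big)\|u^{(j)}\|_\cX
\]
with $C_1=C_1(K)$. Since $\Lambda\delta_*\le\kappa$ is small, induction gives $\|u^{(j)}\|_\cX\le2C_1\delta_*$. The same estimates give
\[
\|u^{(j+1)}-u^{(j)}\|_\cX\le C\kappa\|u^{(j)}-u^{(j-1)}\|_\cX .
\]
So the sequence converges in $\cX$. Its limit $(N,Q)$ has norm at most $2C_1\delta_*$, satisfies $\curl Q=0$, and solves
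\begin{equation}\label{limit}
(\lambda+T)N=\na\cdot\big(\na N+\tn Q+N\tq+F_0+(N+g)Q\big),\qquad(\lambda+T)Q=\na(N+g).
\end{equation}
Along a sequence $\lambda\to0$, these limits converge weakly in $\cX$ and locally uniformly. We obtain a solution of \eqref{limit} with $\lambda=0$ and with the same bound.

Set $N_*:=N+g$ and $Q_*:=Q$. By \eqref{Rdec} and the definition of $F_0$,
\[
R+TN_*=\na\cdot\big(\na N_*+\tn Q_*+N_*\tq+N_*Q_*\big),\qquad TQ_*=\na N_* .
\]
These are the required equations for $\tU+u_*$. In the case \eqref{reflection}, each iterate is symmetric by uniqueness, and so is the limit. \qed

\appendix

\section{Proof of Lemma \ref{lem_families}}\label{app_cross}
If $U_j-U_i=(\tau,k)$, then
\begin{equation}\label{rho}
\rho_{ij}=\tau^2-\tau\,q_i\cdot k-(n_i+\tau)|k|^2 .
\end{equation}

\noindent{\bf Case (a).} Here $\eps=\mu\sqrt{n_1}$, $\vartheta=\sin2\omega$, and
\[
\zeta_1,\zeta_2=\eps(\sqrt{n_1},\sin\omega,\pm\cos\omega),\qquad U_3-U_1=\eps(\gamma\sqrt{n_1},\gamma\sin\omega,-\cos\omega).
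\]
By \eqref{rho}, $\rho_{01}=\rho_{02}=0$ and
\[
\rho_{13}=\rho_{23}=\eps^2n_1(1+\gamma)\big[(\gamma-1)\cos^2\omega-\mu\gamma^2\sin^2\omega\big].
\]
This vanishes for the value $\gamma\in(1,2)$ in \eqref{reflection}, and $\eta=\gamma-1\le4\mu\tan^2\omega$. Since $|\zeta_1\wedge\zeta_2|\ge2\eps^2\sqrt{n_1}\cos\omega$, the conditions \eqref{C1} hold with $K=K(L,\omega_0)$.

The smallest of the numbers $B_{U_i}(\zeta_1+\zeta_2)$ is
\[
B_{U_3}(\zeta_1+\zeta_2)=4\eps^2n_1\cos^2\omega\,\big(1-(1+2\gamma)\mu\tan^2\omega\big).
\]
So \eqref{C2} holds if $\kappa_1\le1/10$. Finally, $\eps\vartheta^2=4\sqrt{n_1}\cos^4\omega\cdot\mu\tan^2\omega$. Hence $\eta(\eps\vartheta^2)^{-3/4}\le C(L,\omega_0)\kappa_1^{1/4}$, which gives \eqref{C3}.

\smallskip
\noindent{\bf Case (b).} Let $\sigma_i(\eps)$ be the positive root of $\sigma^2-\sigma\,q_0\cdot e_i-(n_0+\eps\sigma)|e_i|^2=0$, and put $\zeta_i:=\eps(\sigma_i(\eps),e_i)$. By \eqref{rho}, $\rho_{01}=\rho_{02}=0$. In terms of the Euclidean norm $|k|_0^2:=n_0|k|^2+(q_0\cdot k)^2/4$, we have
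\[
B_{U_0}(\tau,k)=(\tau-q_0\cdot k/2)^2-|k|_0^2,\qquad\sigma_i(0)=q_0\cdot e_i/2+|e_i|_0 .
\]
Therefore
\[
B_0:=B_{U_0}\big(\sigma_1(0)+\sigma_2(0),e_1+e_2\big)=\big(|e_1|_0+|e_2|_0\big)^2-|e_1+e_2|_0^2>0 .
\]
Define $U_3$ by \eqref{crossing}. Then $\eps^{-2}(\rho_{13},\rho_{23})$ is a smooth function of $(\eps,\alpha_1,\alpha_2)$ near the origin. At $\eps=0$ it equals $B_0\big(\alpha_1(1+\alpha_2),\alpha_2(1+\alpha_1)\big)$. The implicit function theorem gives a crossing with $\eta=O(\eps)$. Since $\vartheta$ is fixed and $B_0>0$, the conditions \eqref{C1}--\eqref{C3} hold for small $\eps$. \qed

\section{Proof of Proposition \ref{prop_local}}\label{app_local}
A translation by $Vt$ removes $T$ and does not change the norms of the coefficients. Let $t_0\le1$. Given $\check u=(\check N,\check Q)\in C([0,t_0];H^s)$, put $W:=\hat n\check Q+\check N\hat q+F$, and solve
\[
\pa_tN-\Delta N=\na\cdot W,\qquad Q(t)=Q(0)+\int_0^t\na N .
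\]
The energy estimate for the heat equation gives
\[
\|u\|_{C_tH^s}+\|N\|_{L^2_tH^{s+1}}\le C\big(\|u(0)\|_{H^s}+\|F\|_{L^2_tH^s}+t_0^{1/2}\|\check u\|_{C_tH^s}\big).
\]
So $\check u\mapsto u$ is a contraction for a small $t_0$ independent of the data. Iterating in time gives existence, uniqueness and continuous dependence. The statement on $z$ follows from
\[
\psi(t)=\psi(0)+\int_0^tN,\qquad N(t)=N(0)+\na\cdot\int_0^t(\na N+W).
\]
For (2), we take $F=\check N\check Q$. Since $H^2(\bbr^d)$ is an algebra, the same map is a contraction on a ball, with $t_0$ depending only on an upper bound for $\|u(0)\|_{H^2}$. This also gives the continuation criterion. \qed

\end{document}
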